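\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{ques}[equation]{Question}

\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\pis}{\pi_{\star}}
\newcommand{\adj}[1]{\langle #1\rangle}
\newcommand{\nv}{\mathrm{naive}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\res}{res}

\title{Norms on \'etale extensions}
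\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

This paper is about adjoining solutions of equations to an equivariant
commutative ring spectrum.  The simplest equation is $sx=1$, and it
was treated by Hill and Hopkins.  They found that inverting a set $S$
of homotopy classes gives the expected homotopy type exactly when each
indexed product (norm) of members of $S$ is a divisor of some ordinary
product of them~\cite[Corollary~4.11]{HH}.  In other words, the norms
on the homotopy groups must extend to the localization, and nothing
else can go wrong.  Our aim is to prove the same for \'etale
extensions, and to describe all the ways in which the norms can
extend.

Throughout, $G$ is a finite group.  A \emph{commutative ring} is a
$G$-$E_\infty$ ring spectrum with all of its norms, and a \emph{naive
ring} is an $E_\infty$ algebra in genuine $G$-spectra, without norms.
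The homotopy groups of the first form a Tambara functor, and those of
the second a Green functor.  Fix a commutative ring $R$ and put
$k=\pis R$.  Here $\pis$ may stand for the Mackey functor
$\underline\pi_0$, or for the homotopy groups graded by virtual
representations of the subgroups of $G$.

\begin{ques}\label{q:main}
In how many ways can an \'etale extension $T$ of the Green functor $k$
be realized by a commutative $R$-algebra?
\end{ques}

\begin{eg}\label{eg:intro}
Let $G=\Z/2$ and $R=S^0$.  One might try to adjoin $1/3$ and a
primitive cube root of unity, or $1/2$ and $\sqrt{-1}$, or $1/23$ and
a root of $x^3-x-1$.
\end{eg}

It turns out that the first can be done in one way, the second in two,
and the third not at all.  So commutativity, which for a localization
is a condition, is now a structure.  The general answer has three
parts.

\begin{enumerate}
\item Let $T$ be a Tambara $k$-algebra which is formally \'etale in
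Grothendieck's sense; no flatness or finiteness is required.  Then
there is a commutative $R$-algebra $R\adj T$ with
\[
\Map_R(R\adj T,C)\simeq\Hom_k(T,\pis C),
\]
and its underlying naive ring solves the same universal problem
without norms.  For connective $R$ and $\pis=\underline\pi_0$ the
hypothesis on $T$ is also necessary (Theorem~\ref{thm:exist}).
\item Let $T$ be a Green $k$-algebra which is flat and has no higher
Hochschild homology.  (For connective $R$ and $\pis=\underline\pi_0$
it need only be formally \'etale.)  Then $T$ is canonically realized
by a naive $R$-algebra $B$.  The space of commutative $R$-algebra
structures on $B$ is discrete, and is the set of extensions to $T$ of
the norms of $k$ (Proposition~\ref{prop:recog} and
Theorem~\ref{thm:main}).  The theorem of Hill and Hopkins is the case
$T=S^{-1}k$.
\item For $\pis=\underline\pi_0$ and $T$ weakly \'etale, these
extensions correspond to systems of ring maps between the geometric
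fixed points of $T$, subject to one Frobenius congruence for each
subquotient of $G$ of prime order (Theorem~\ref{thm:frob}).
\end{enumerate}
The first two parts also hold when only the norms belonging to an
indexing system are present.

The criterion of~\cite{HH} has been extended to other localizations
and to incomplete systems of norms in~\cite{HH2,GW,Hi2,Bo}.  Without
norms, the realization of \'etale extensions is a theorem of
Lurie~\cite[Theorem~7.5.0.6]{HA}.  It has been extended to graded
rings by Hesselholt and Pstr\k{a}gowski~\cite{HP}, to flat algebras in
tensor categories with a $t$-structure by
Liang~\cite[Theorem~6.20]{Li}, and to separable algebras by
Ramzi~\cite{Ra}.  Quotients by idempotent ideals, which need not be
flat, were treated by Hebestreit and Scholze~\cite{HS}.  With norms,
the closest work is that of Naumann, Pol and Ramzi~\cite{NPR}, who
study normed separable algebras in finite $G$-spectra, and that of
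Yang~\cite{Ya}, who describes normed rings for groups of prime order
using geometric fixed points and the Tate construction.

\'Etale maps of Tambara functors were introduced by Hill~\cite{Hi1}
and studied in~\cite{LRZ,Wi,Ri}.  Wisdom~\cite{Wi} points out the need
for an equivariant form of Lurie's theory.  We know of no earlier
theorem realizing these maps over a general commutative ring.
Corollary~\ref{cor:hill} provides one.

\section{\'Etale extensions in algebra}
\label{sec:algebra}
\numberwithin{equation}{section}
\setcounter{equation}{0}

The definitions below apply to ordinary commutative rings, to
(commutative) Green functors, to Tambara functors, and to the graded
variants of \S\ref{sec:cells}.  We write $\otimes$ for the box
product.  Modules, flatness and products of ideals always refer to
underlying Green functors.  A \emph{square-zero extension} is a
surjection whose kernel has square zero.  We abbreviate $T(G/H)$ to
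$T(H)$, and refer to~\cite{St} for Tambara functors, in particular for
the exponential formula expressing the norm of a transfer.

\begin{defin}
A $k$-algebra $T$ is
\begin{enumerate}
\item \emph{formally \'etale} if $\Hom_k(T,D')\to\Hom_k(T,D)$ is a
bijection for every square-zero extension $D'\to D$ of $k$-algebras;
\item \emph{Hochschild \'etale} if it is flat over $k$ and
$\Tor_i^{T\otimes_kT}(T,T)=0$ for $i>0$;
\item \emph{weakly \'etale} if it is flat over both $k$ and
$T\otimes_kT$;
\item \emph{separable} if $T\otimes_kT\to T$ has a
$T\otimes_kT$-linear section.
\end{enumerate}
\end{defin}

Localizations and flat separable algebras are weakly \'etale.  Clearly
(iii) implies (ii), and we will see in Corollary~\ref{cor:hoch} that
(ii) implies (i).  For a Tambara algebra, (i) can be tested in either
Green or Tambara algebras; by Proposition~\ref{prop:forget} this makes
no difference.

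\begin{eg}\label{eg:geom}
Let $G=\Z/2$, and let $T$ be the quotient of a Green functor $k$ by
the ideal generated by $1\in k(e)$.  There is one map $T\to D$ if
$D(e)=0$ and none otherwise, so $T$ is formally \'etale.  It need not
be flat, since tensoring with $T$ divides out the transfers.  Unless
it is zero it has no norms, because $N(0)=0$ and $N(1)=1$.
\end{eg}

In~\cite{Hi1,Wi} the words ``formally \'etale'' have a different
meaning: $T$ is flat and its genuine K\"ahler differentials vanish.
If in addition $T$ is finitely presented as a Tambara algebra, we say
that it is \emph{\'etale in Hill's sense}.  Richter~\cite{Ri} showed
that the differentials of a flat separable algebra vanish.  We need a
converse.

\begin{prop}\label{prop:nak}
A finitely generated Tambara $k$-algebra $T$ whose genuine K\"ahler
differentials vanish is separable.  In particular, an algebra which is
\'etale in Hill's sense is weakly \'etale.
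\end{prop}

\begin{proof}
Put $D=T\otimes_kT$ and let $I$ be the kernel of $D\to T$.  By a
theorem of Hill, Lawson and Wilson, proved in~\cite[\S2]{Wi}, the
vanishing of the genuine differentials implies that $I=I^2$ as Green
ideals.

As a Tambara ideal, $I$ is generated by the elements
$x\otimes1-1\otimes x$, with $x$ running through the generators of
$T$.  Let $\Gamma$ be the finite set of norms of restrictions of these
elements, along maps of orbits.  The Green ideal generated by $\Gamma$
consists of the transfers of elements which are, orbit by orbit,
multiples of members of $\Gamma$.  Elements of the latter kind are
stable under restriction and under norms along surjections.  By the
exponential formula this Green ideal is a Tambara ideal, so it is $I$.
Thus, modulo transfers from the $I(K)$ with $K<H$, the $D(H)$-module
$I(H)$ is finitely generated and equal to $I(H)^2$.

We construct, by induction on $H$, an element $u_H\in1+I(G)$ whose
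restriction annihilates $I(H)$.  The product $u=\prod_{K<H}u_K$
annihilates the transfers just mentioned.  So $M=uI(H)$ is finitely
generated and $M=I(H)M$.  Nakayama's lemma gives $v\in1+I(H)$ with
$vM=0$.  The norm $N_H^Gv$ lies in $1+I(G)$, and by the double coset
formula its restriction to $H$ is a multiple of $v$.  We may therefore
take $u_H=uN_H^Gv$.  The product of all the $u_H$ lies in $1+I(G)$ and
annihilates $I$, so multiplication by it is a $D$-linear section
$D/I\to D$.
\end{proof}

A realization of $T$ ought to be a ring whose maps into other rings
are determined by homotopy groups.  This suggests approaching
Question~\ref{q:main} through

\begin{ques}\label{q:corep}
When is $C\mapsto\Hom_k(T,\pis C)$ corepresentable?  Does the
corepresenting ring depend on whether or not one uses norms?
\end{ques}

\section{Rigid algebras}
\label{sec:rigid}

We first answer Question~\ref{q:corep} in a connective setting in
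which the group plays no role.  From now on categories are
$\infty$-categories.

Let $\cP$ be a small additive symmetric monoidal category in which
every object is dualizable.  We call its objects \emph{cells}.  Let
$\cC$ be the category of finite-product-preserving functors from
$\cP^{\mathrm{op}}$ to spaces, or equivalently to connective spectra.
It is obtained from $\cP$ by freely adjoining sifted
colimits~\cite[\S5.5.8]{HTT}, and is symmetric monoidal under Day
convolution, written $\wedge$.  Limits, sifted colimits and homotopy
groups are computed pointwise.  The discrete objects form an abelian
category with tensor product $M\otimes N=\pi_0(M\wedge N)$.  By an
element of $\pi_0M$ we mean a homotopy class of maps from a cell to
$M$.  For cells $P$ and $Q$, duality gives
\begin{equation}\label{eq:dual}
(M\wedge P)(Q)\simeq M(Q\wedge P^\vee).
\end{equation}
Hence over a discrete algebra $D$ the projective modules $D\wedge P$
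are discrete and flat, and $\pi_i(M\wedge_DN)=\Tor_i^D(M,N)$ for
discrete modules $M$ and $N$.

Fix an $E_\infty$ algebra $A$ in $\cC$, put $k=\pi_0A$, and let
$\cA_0$ be the category of $E_\infty$ $A$-algebras in $\cC$.  Suppose
that $\cA$ is a presentable category and that
\begin{equation}\label{eq:U}
U:\cA\to\cA_0\quad\text{is conservative and preserves limits and colimits.}
\end{equation}
We allow $U$ to be the identity.  Such a functor commutes with
truncation~\cite[5.5.6.28]{HTT}.  So $\pi_0$ lifts to a left adjoint
to the inclusion of the category $\cA^\heartsuit$ of discrete objects
of $\cA$.  We write $\Hom_k$ for maps in $\cA^\heartsuit$.

\subsection{Construction}

\begin{lem}\label{lem:mv}
If $C=C_1\times_{C_0}C_2$ in $\cA$, then
\[
\pi_0C\to\pi_0C_1\times_{\pi_0C_0}\pi_0C_2
\]
is a square-zero extension.
\end{lem}

\begin{proof}
Surjectivity is checked pointwise, and holds for any pullback of
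spaces.  Let $x$ and $y$ be in the kernel.  Since $x$ vanishes in
$C_1$ it lifts to the fiber of $C\to C_1$.  As a $C$-module this is
also the fiber of $C_2\to C_0$, on which $C$ acts through $C_2$.
Since $y$ vanishes in $C_2$, we have $xy=0$.
\end{proof}

\begin{prop}\label{prop:construct}
If $T\in\cA^\heartsuit$ is formally \'etale, then
$C\mapsto\Hom_k(T,\pi_0C)$ is corepresented by an object $A\adj T$ of
$\cA$, and $\pi_0A\adj T=T$.
\end{prop}

\begin{proof}
The functor is accessible.  It preserves products because $\pi_0$
does, and pullbacks by Lemma~\ref{lem:mv}.  It therefore preserves all
limits and is corepresentable~\cite[5.5.2.7]{HTT}.  Restricting to
discrete $C$ identifies $\pi_0A\adj T$.
\end{proof}

\subsection{Recognition}

The objects $A\adj T$ can be recognized from their underlying
$E_\infty$ algebras.  To prove this we use descent.

\begin{lem}\label{lem:descent}
Let $C\to D$ be a map in $\cA$ which is either the truncation
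$C\to\pi_0C$ or a square-zero extension of discrete objects.  Let
$D^\bullet$ be the cosimplicial object in which $D^n$ is the
$(n+1)$-fold smash power of $D$ over $C$.  Then $\pi_0D^\bullet$ is
constant with value $D$, and $C\to\Tot D^\bullet$ is an equivalence,
even when $\Tot$ is formed in spectrum-valued functors.
\end{lem}

\begin{proof}
The first assertion holds because $\pi_0C\to D$ is onto.  Let $I$ be
the fiber of $C\to D$.  The fibers of the maps $C\to\Tot_nD^\bullet$
form the tower of smash powers
$I^{\wedge_C(n+1)}$~\cite[Proposition~2.14]{MNN}.  In the first case
their connectivity tends to infinity.  In the second, the $C$-module
map $I\wedge_CI\to C$ is null, since its target is discrete and it is
zero on $\pi_0$.  So the composite of any two successive maps in the
tower is null.  In both cases the limit vanishes.
\end{proof}

\begin{prop}\label{prop:rigid}
For $B\in\cA$ the following are equivalent:
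\begin{enumerate}
\item the map $B\wedge_{B\wedge_AB}B\to B$ is an equivalence;
\item $\Map(B,C)$ is discrete for every $C\in\cA$;
\item $\Map(B,C)\to\Hom_k(\pi_0B,\pi_0C)$ is an equivalence for every
$C\in\cA$;
\item $B\simeq A\adj T$ for a formally \'etale $T\in\cA^\heartsuit$.
\end{enumerate}
\end{prop}

Condition (i) is the ``thh-\'etale'' condition of~\cite{Ro}, and its
reformulation as (ii) is well known (see~\cite{Ma}).

\begin{proof}
By~\eqref{eq:U}, relative smash products are pushouts in $\cA$.  So
(i) says that each $\Map(B,C)$ is equivalent, by way of the constant
loops, to its free loop space.  This is (ii).

Assume (ii) and apply Lemma~\ref{lem:descent} to $C\to D=\pi_0C$.  A
limit of a cosimplicial set is an equalizer, so $\Map(B,C)$ is the
equalizer of
\[
\Hom_k(\pi_0B,\pi_0C)=\Map(B,D)\rightrightarrows\Map(B,D^1).
\]
In particular the map in (iii) is injective for every $C$.  Now use
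this injectivity for the target $D^1$.  The two maps $D\to D^1$ agree
on $\pi_0$, so the two displayed arrows are equal.  This proves (iii).

Assume (iii), put $T=\pi_0B$, and let $D'\to D$ be a square-zero
extension.  By Lemma~\ref{lem:descent},
\begin{equation}\label{eq:tot}
\Hom_k(T,D')=\Tot\Hom_k(T,\pi_0D^\bullet)=\Hom_k(T,D).
\end{equation}
So $T$ is formally \'etale, and $B$ has the universal property of
$A\adj T$.  Finally, (iv) implies (ii) by definition.
\end{proof}

\begin{cor}\label{cor:hoch}
A Hochschild \'etale $T\in\cA_0^\heartsuit$ is formally \'etale, and
$k\wedge_AA\adj T\simeq T$.
\end{cor}

\begin{proof}
With $A$ replaced by $k$, the algebra $T$ itself satisfies
Proposition~\ref{prop:rigid}(i).  So it is formally \'etale and
$T\simeq k\adj T$.  The $k$-algebras $k\adj T$ and $k\wedge_AA\adj T$
corepresent the same functor.
\end{proof}

\subsection{Forgetting structure}

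The functor $U:\cA^\heartsuit\to\cA_0^\heartsuit$ is again
conservative and preserves limits and colimits.  It therefore has a
left adjoint $F$ and is monadic.

\begin{prop}\label{prop:forget}
An object $T\in\cA^\heartsuit$ is formally \'etale if and only if $UT$
is, and then $A\adj{UT}\to U(A\adj T)$ is an equivalence.  The monad
$UF$ preserves formally \'etale algebras.
\end{prop}

\begin{proof}
If $T$ is formally \'etale then $A\adj T$ satisfies
Proposition~\ref{prop:rigid}(i), and hence so does $U(A\adj T)$.
Since its $\pi_0$ is $UT$, the same proposition applied to $\cA_0$
shows that $UT$ is formally \'etale and that
$U(A\adj T)\simeq A\adj{UT}$.  By adjunction $F$ preserves formally
\'etale objects, and now so does $UF$.  If $UT$ is formally \'etale,
then $T$ is the coequalizer of $FUFUT\rightrightarrows FUT$, and a
colimit of formally \'etale objects is formally \'etale.
\end{proof}

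\begin{cor}\label{cor:lift}
Let $T\in\cA_0^\heartsuit$ be formally \'etale, let
$T'\in\cA^\heartsuit$, and let $q:T\to UT'$ be a square-zero
extension.  There is a unique way to make $T$ an object of
$\cA^\heartsuit$ so that $q$ is a map in $\cA^\heartsuit$.
\end{cor}

\begin{proof}
Write $M=UF$.  Since $MT$ is formally \'etale, the composite
$MT\to MUT'\to UT'$ has a unique lift $MT\to T$.  The unit and
associativity laws hold after composing with $q$.  They therefore
hold, as $T$ and $M^2T$ are formally \'etale.
\end{proof}

\section{Indexed products and homotopy groups}
\label{sec:indexed}

\subsection{Normed algebras}

We use the formalism of Bachmann and Hoyois~\cite{BH}.  A \emph{normed
category} is a finite-product-preserving functor $\cN$ from spans of
finite $G$-sets to categories.  A map $f:X\to Y$ thus gives a
restriction $f^*:\cN(Y)\to\cN(X)$ and an indexed product
$f_\otimes:\cN(X)\to\cN(Y)$, both symmetric monoidal.  A \emph{normed
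algebra} is a section of the associated cocartesian fibration which is
cocartesian over the restrictions.  It consists of an object
$B\in\cN(G/G)$, with restrictions $B_X$, and coherent maps
$f_\otimes B_X\to B_Y$.

When $\cN(G/H)$ is the category of $H$-spectra, the normed algebras
are the commutative rings~\cite[Theorem~A]{LLP}.  If one keeps
$f_\otimes$ only for sums of fold maps, one gets the $E_\infty$
algebras in $\cN(G/G)$~\cite[Appendix~C]{BH}.  One may also keep the
maps belonging to any indexing system~\cite{BlH}; the proofs up to and
including Theorem~\ref{thm:main} are then unchanged.

The following is standard; compare~\cite[Proposition~7.6]{BH}.

\begin{lem}\label{lem:normed}
Suppose that each $\cN(X)$ is presentable, that the $f^*$ preserve
limits and colimits, and that the $f_\otimes$ preserve sifted
colimits.  Then the category of normed algebras is presentable, and
the forgetful functor to $E_\infty$ algebras in $\cN(G/G)$ is
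conservative and preserves limits and colimits.
\end{lem}

\begin{proof}
The category is accessible by~\cite[5.4.7.11]{HTT}.  Limits and sifted
colimits of sections are computed pointwise, and they preserve the
condition of being cocartesian over restrictions.  That condition also
shows that evaluation at $G/G$ is conservative.  The maps
$\emptyset\to X$ and $X\amalg X\to X$ give natural unit and codiagonal
maps for the pointwise tensor product of normed algebras, which is
therefore the coproduct~\cite[2.4.3.19]{HA}.  Limits, sifted colimits
and finite coproducts of $E_\infty$ algebras are computed in the same
way.
\end{proof}

\subsection{Systems of cells}
\label{sec:cells}

Let $R$ be a commutative ring.  Let $\cM$ be the normed category of
$G$-spectra or, for one application, that of $R$-modules
(\cite[Proposition~7.6]{BH}, \cite[\S5]{Pu}).  In either case the
normed algebras under $R$ are the commutative $R$-algebras.  Write
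$f_!$ for the left adjoint of $f^*$.  A choice of what to mean by
``homotopy groups'' is recorded by the next definition.

\begin{defin}
A \emph{system of cells} consists of full subcategories
$\cP(X)\subset\cM(X)$ of compact (equivalently, dualizable) objects,
which are closed under finite sums, duals, $f^*$, $f_!$ and
$f_\otimes$, and whose shifts generate $\cM(X)$.  For $M\in\cM(G/G)$
we let $\pis M$ be the functor $P\mapsto[P,M]$ on $\cP(G/G)$.
\end{defin}

\begin{eg}
There are three systems of interest.  The \emph{degree zero cells} are
the suspension spectra of finite $G$-sets, and give
$\pis=\underline\pi_0$.  The \emph{representation cells} are the
finite sums of spectra $G_+\wedge_HS^V$, with $V$ a virtual
representation of $H$, and give the groups $\pi_V^H$.  These two are
closed under $f_\otimes$ by the distributive law.  The \emph{compact
cells} are all the compact $R$-modules, and give the homology theory
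on $R$-modules represented by $M$.
\end{eg}

To put ourselves in the situation of \S\ref{sec:rigid} we borrow the
construction of synthetic spectra~\cite{Ps}.  Let $\cC(X)$ be obtained
from $\cP(X)$ by freely adjoining sifted colimits.  This operation is
functorial and preserves finite products, so $\cC$ is a normed
category, and the inclusion of $\cP$ extends to a normed functor
$\lambda:\cC\to\cM$.  Over each $X$ the functor $\lambda$ has a right
adjoint $\nu$, given by $(\nu M)(P)=\Map(P,M)$.  Thus
$\pis=\pi_0\nu$.

On $\cC$ the functor $f^*$ is precomposition with $f_!$, since the two
agree on cells and preserve sifted colimits.  It therefore preserves
limits and colimits and commutes with $\nu$.  The functors $\nu$
assemble into a relative right adjoint of $\lambda$, by the dual
of~\cite[7.3.2.6]{HA}.  Since they commute with restriction, $\lambda$
and $\nu$ induce an adjunction on normed algebras, compatible with
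forgetting the norms.

Put $A=\nu R$ and $k=\pi_0A=\pis R$, and let $\cA$ be the category of
normed $A$-algebras in $\cC$.  By Lemma~\ref{lem:normed} it
satisfies~\eqref{eq:U}.  The left adjoint of $\nu$, from $A$-algebras
to $R$-algebras, is
\begin{equation}\label{eq:L}
L(B)=R\wedge_{\lambda A}\lambda B.
\end{equation}
The same formula serves for normed algebras, for $E_\infty$ algebras
and for modules.

We call the objects of $\cA_0^\heartsuit$ \emph{Green $k$-algebras}
and those of $\cA^\heartsuit$ \emph{Tambara $k$-algebras}.  Since
$f_\otimes$ on $\cC$ is a left Kan extension, a Tambara structure on
$T$ amounts to natural functions
\[
T_X(P)\to T_Y(f_\otimes P),
\]
compatible with composition and base change, which extend those of $k$
and give the multiplication when $f$ is a fold map.  For
representation cells these are the indexed products of~\cite{HH}; see
also~\cite{AB}.  For degree zero cells, $\lambda$ identifies $\cC$
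with the connective $G$-spectra, of which the cells are compact
projective generators, and we recover Tambara functors in the usual
sense~\cite[Theorem~B]{CHLL}.

\subsection{The homotopy groups of a flat module}

Write $k_n=\pis\Sigma^nR$.

\begin{lem}\label{lem:flat}
Let $N$ be an $A$-module for which $k\wedge_AN$ is discrete and flat
over $k$.  Then the natural map
$\pi_0N\otimes_kk_n\to\pis\Sigma^nLN$ is an isomorphism for all
$n\in\Z$.
\end{lem}

\begin{proof}
If $N$ is a sum of modules $A\wedge P$, then $LN$ is the sum of the
$R\wedge P$.  By~\eqref{eq:dual} and the compactness of the cells, the
map is then an isomorphism, and $N\wedge_Ak_n$ is discrete.  In
general $N$ is the realization of a simplicial module $N_\bullet$
whose terms are such sums.  The spectral sequence of the skeleton
filtration of $|LN_\bullet|$ takes the form
\[
E^2_{s,-n}=\pi_s(N\wedge_Ak_n)=\Tor_s^k(\pi_0N,k_n)
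\Longrightarrow\pis\Sigma^{n-s}LN.
\]
It is concentrated on the line $s=0$, and our map is its edge
homomorphism.
\end{proof}

\section{Equivariant \'etale extensions}
\label{sec:main}

We keep the commutative ring $R$ and the system of cells.
Question~\ref{q:corep} can now be answered.

\begin{thm}\label{thm:exist}\leavevmode
\begin{enumerate}
\item If $T$ is a formally \'etale Green $k$-algebra, the functor
$\Hom_k(T,\pis(-))$ on naive $R$-algebras is corepresented by an
algebra $R\adj T_\nv$.  If $T$ is a formally \'etale Tambara
$k$-algebra, the corresponding functor on commutative $R$-algebras is
corepresented by an algebra $R\adj T_\alg$.
\item A Tambara $k$-algebra $T$ is formally \'etale if and only if its
underlying Green algebra is, and in that case the canonical map
\[
R\adj T_\nv\to R\adj T_\alg
\]
is an equivalence.
\item Suppose that $R$ is connective and that the cells have degree
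zero.  If $T$ is any Green or Tambara $k$-algebra for which the
functor in {\rm(i)} is corepresentable, then $T$ is formally \'etale.
\end{enumerate}
\end{thm}

\begin{proof}
In both cases of (i) take $L(A\adj T)$.  By
Proposition~\ref{prop:construct},
\[
\Map(L(A\adj T),C)\simeq\Map(A\adj T,\nu C)\simeq\Hom_k(T,\pis C).
\]
Part (ii) follows from Proposition~\ref{prop:forget}
and~\eqref{eq:L}.  In (iii), discrete $k$-algebras are $R$-algebras,
and Lemma~\ref{lem:descent} describes a limit of $G$-spectra.  A
corepresentable functor preserves that limit, so~\eqref{eq:tot} holds.
\end{proof}

For a formally \'etale Green algebra $T$, the free Tambara algebra
$FT$ plays the part of the multiplicative closure of~\cite{HH}.  By
adjunction, $R\adj{FT}_\alg$ is the universal commutative $R$-algebra
receiving a map from $R\adj T_\nv$.

We next determine when these rings have the expected homotopy groups.

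\begin{defin}
A naive $R$-algebra $B$ is \emph{rigid} if $T=\pis B$ is formally
\'etale and the tautological map $R\adj T_\nv\to B$ is an equivalence.
\end{defin}

\begin{prop}\label{prop:recog}\leavevmode
\begin{enumerate}
\item Suppose that $R$ is connective and that the cells have degree
zero.  A connective naive $R$-algebra $B$ is rigid if and only if
$B\wedge_{B\wedge_RB}B\to B$ is an equivalence.  Every formally
\'etale Green $k$-algebra is $\pis B$ for such a $B$.
\item In general, a naive $R$-algebra $B$ is rigid if $\pis B$ is
Hochschild \'etale and
\begin{equation}\label{eq:flat}
\pis B\otimes_kk_n\to\pis\Sigma^nB\quad\text{is an isomorphism for all $n$.}
\end{equation}
Every Hochschild \'etale Green $k$-algebra is $\pis B$ for such a $B$.
For representation cells and compact cells,~\eqref{eq:flat} holds
automatically.
\end{enumerate}
\end{prop}

\begin{proof}
In (i) we have $A=R$, and $L$ is the inclusion of the connective
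algebras, so Propositions~\ref{prop:construct} and~\ref{prop:rigid}
apply.  For (ii), let $T$ be Hochschild \'etale.
Corollary~\ref{cor:hoch} and Lemma~\ref{lem:flat} give
\[
T\otimes_kk_n\cong\pis\Sigma^nR\adj T_\nv.
\]
This proves existence.  If $T=\pis B$ and~\eqref{eq:flat} holds, it
also shows that $R\adj T_\nv\to B$ is an isomorphism on each
$\pis\Sigma^n$, and hence an equivalence.  The last assertion follows
from~\eqref{eq:dual}, since in those two cases every suspension of the
unit is a cell.
\end{proof}

By the space of commutative structures on a naive $R$-algebra $B$ we
mean the fiber over $B$ of the forgetful functor from commutative
$R$-algebras.  Our answer to Question~\ref{q:main} is

\begin{thm}\label{thm:main}
Let $B$ be a rigid naive $R$-algebra.  The space of commutative
structures on $B$ is discrete, and $\pis$ identifies it with the set
of Tambara $k$-algebra structures on the Green algebra $\pis B$.  For
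each of these structures, and each commutative $R$-algebra $C$, the
map
\[
\Map_R(B,C)\to\Hom_k(\pis B,\pis C)
\]
is an equivalence.
\end{thm}

\begin{proof}
By definition, $\pis$ is an equivalence from the category
$\mathcal R_0$ of rigid naive algebras to a full subcategory
$\mathcal T_0$ of Green algebras, with inverse $R\adj-_\nv$.  Let
$\mathcal R$ and $\mathcal T$ be the categories of commutative
algebras and of Tambara algebras lying over $\mathcal R_0$ and
$\mathcal T_0$.  For $T\in\mathcal T$ and $B'\in\mathcal R$,
Theorem~\ref{thm:exist} provides natural maps
\[
T\to\pis R\adj T_\alg\qquad\text{and}\qquad R\adj{\pis B'}_\alg\to B'.
\]
By part (ii) of that theorem, forgetting the norms turns these into
their naive counterparts, so they are equivalences.  This gives the
statement about mapping spaces, and shows that
$\pis:\mathcal R\to\mathcal T$ is an equivalence lying over
$\mathcal R_0\simeq\mathcal T_0$.  Now pass to the fibers over $B$ and
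$\pis B$.
\end{proof}

Each of the three systems of cells gives a corollary.  We begin with
degree zero, where Proposition~\ref{prop:nak} allows us to apply
Proposition~\ref{prop:recog}(ii).

\begin{cor}\label{cor:hill}
Call a commutative $R$-algebra $B$ \'etale if $\underline\pi_0B$ is
\'etale over $\underline\pi_0R$ in Hill's sense and
$\underline\pi_0B\otimes_{\underline\pi_0R}\underline\pi_nR\to
\underline\pi_nB$ is an isomorphism for all $n$.  Then
$\underline\pi_0$ is an equivalence from the category of \'etale
commutative $R$-algebras to that of \'etale Tambara
$\underline\pi_0R$-algebras. \qed
\end{cor}

Representation cells give back the theorem from which we started.

\begin{cor}[Hill--Hopkins]
Let $S$ be a set of classes in the groups $\pi_V^GR$.  The map from
the localization of $R$ at $S$ as a module to its localization as a
commutative algebra is an equivalence if and only if each
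$N_H^G\res_Hs$, for $s\in S$ and $H\le G$, divides a product of
elements of $S$.
\end{cor}

\begin{proof}
The module localization $E$ is an idempotent naive algebra, and
$T=\pis E=S^{-1}k$ is weakly \'etale.  So $E$ is rigid.  Since
$f_\otimes$ is symmetric monoidal and preserves sifted colimits,
$f_\otimes T_X$ is obtained from $f_\otimes k_X$ by inverting the
classes $f_\otimes s$.  It follows that the norms of $k$ extend to $T$
exactly when the classes $N_K^H\res_Ks$ become units, that the
extensions are unique and so satisfy the required identities, and that
every Green map from $T$ to a Tambara $k$-algebra preserves them.  It
is enough to take $H=G$, as $N_K^H\res_Ks$ divides the restriction of
$N_K^G\res_Ks$.  Thus the divisibility condition holds if and only if
$T$ is a Tambara $k$-algebra.  This is plainly necessary for the map
to be an equivalence.  When it holds, Theorem~\ref{thm:main} makes $E$
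a commutative algebra with the universal property of the localization.
\end{proof}

Compact cells give a version with norms of the lifting theorem
of~\cite{Ra}.  A naive $R$-algebra $B$ is \emph{separable} if
$B\wedge_RB\to B$ has a bimodule section.  Smashing localizations are
examples.

\begin{cor}
Let $B$ be a separable naive $R$-algebra.  Suppose that its
multiplication extends to a normed algebra structure in the homotopy
category of $R$-modules.  Then $B$ has a unique commutative structure
inducing the same indexed products on the homology theory it
represents.
\end{cor}

\begin{proof}
With compact cells, every $\nu M$ is a filtered colimit of cells.  So
$\pis$ is symmetric monoidal and takes flat values.  Thus $\pis B$ is
flat and separable, and $B$ is rigid by
Proposition~\ref{prop:recog}(ii).  Norms in the homotopy category give
$\pis B$ a Tambara structure, and Theorem~\ref{thm:main} applies.
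\end{proof}

\begin{eg}
Take degree zero cells and the algebra $T$ of Example~\ref{eg:geom}.
The universal property shows that
$R\adj T_\nv=\widetilde EG\wedge R$.  For $R=S^0$ this algebra is
rigid without being flat, and has no commutative structure; it
is~\cite[Example~4.12]{HH}.  If instead $R$ is Atiyah's Real
$K$-theory, then $k$ is the constant functor $\Z$ and $T(G)=\Z/2$,
while $\widetilde EG\wedge R$ is contractible.  So for non-connective
$R$ one cannot replace ``Hochschild \'etale'' by ``formally \'etale''
in Proposition~\ref{prop:recog}(ii).
\end{eg}

\section{Frobenius lifts}
\label{sec:frob}

What remains of Question~\ref{q:main} is pure algebra.  In this
section we work in degree zero, with all norms.

\begin{ques}
What does it take to extend the norms of a Tambara functor $k$ to a
weakly \'etale Green $k$-algebra $T$?
\end{ques}

The answer uses the Brauer quotients of~\cite{Th}, which also underlie
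the ghost construction of~\cite{CC}.  Let $\Phi^HT$ be the quotient of
$T(H)$ by the transfers from proper subgroups.  Conjugation gives
isomorphisms $c_g$ between these rings.  If $K$ is normal of prime
index in $H$, the double coset formula shows that restriction induces
a ring map
\[
r:\Phi^HT\to\widehat H^0(H/K;\Phi^KT)=(\Phi^KT)^{H/K}/\text{traces}.
\]
In a Tambara functor the norm $N_K^H$ induces a ring map
$\phi_K^H:\Phi^K\to\Phi^H$, by the exponential formula.  In particular
$k$ has such maps.

\begin{defin}\label{def:frob}
A \emph{system of Frobenius lifts} on $T$ is a family of ring maps
$\phi_K^H:\Phi^KT\to\Phi^HT$, for $K\le H\le G$, compatible with those
of $k$, such that
\begin{enumerate}
\item $\phi_H^H=1$, $\phi_K^H\phi_J^K=\phi_J^H$, and the family
commutes with conjugation;
\item $r\phi_K^H(x)=\prod_{h\in H/K}c_hx$ whenever $K$ is normal of
prime index in $H$.
\end{enumerate}
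\end{defin}

A Tambara structure gives such a system, (ii) being the double coset
formula.

\begin{thm}\label{thm:frob}
Let $k$ be a Tambara functor and $T$ a weakly \'etale Green
$k$-algebra.  Every system of Frobenius lifts on $T$ comes from
exactly one Tambara $k$-algebra structure.
\end{thm}

The proof is by induction on the order of $G$, the trivial group being
clear.  Fix a system $\phi$.  Restriction to a subgroup preserves
flatness, by the projection formula and the exactness and faithfulness
of induction.  So the restriction of $T$ to each proper subgroup has a
unique Tambara structure inducing $\phi$.  By uniqueness these
structures are compatible with restriction and conjugation.  Thus $T$
has norms along all maps between $G$-sets without fixed points.

Let $E=\coprod_{H<G}G/H$, and let $C(X)$ be the equalizer of
\[
T(X\times E)\rightrightarrows T(X\times E\times E).
\]
Then $C$ is a Tambara $k$-algebra.  The map $T\to C$ is a
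norm-preserving isomorphism at proper subgroups, and an element of
$C(G)$ is determined by its restrictions to maximal subgroups.  Put
$Q=\Phi^GC$.  The map $T\to C$ and the norms of $C$ induce ring maps
\[
\theta:\Phi^GT\to Q\qquad\text{and}\qquad\psi_J:\Phi^JT\to Q\quad(J<G).
\]

\begin{lem}\label{lem:agree}
For every $J<G$ we have $\psi_J=\theta\phi_J^G$.
\end{lem}

\begin{proof}
The two maps agree on $\Phi^Jk$.  We first show that they agree modulo
each prime of $Q$.  Regard such a prime as an ideal $\fp\subset C(G)$
containing the proper transfers.  Let $p\ge0$ be the characteristic of
$C(G)/\fp$, and let $\equiv$ denote congruence modulo $\fp$.

The kernels of the restrictions to maximal subgroups have zero
intersection, so there is a maximal subgroup $H$ with
\begin{equation}\label{eq:ker}
\ker\bigl(\res_H:C(G)\to T(H)\bigr)\subset\fp.
\end{equation}
Write $O^p(K)$ for the smallest normal subgroup of $K$ of $p$-power
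index, with $O^0(K)=K$.  By Dress~\cite{Dr}, the Burnside ring of $G$
contains an element $b$ whose mark at $G$ is not divisible by $p$, and
whose mark at $K$ vanishes unless $O^p(K)=O^p(G)$.  Modulo proper
transfers $b$ equals its mark at $G$, so $b\notin\fp$.
By~\eqref{eq:ker}, $\res_Hb\ne0$, and hence $H\supset O^p(G)$.  It
follows that $p>0$ and that $H$ is normal of index $p$.

Consider first the case $J=H$.  For $x\in C(G)$ the element
$x^p-N_H^G\res_Hx$ restricts to zero on $H$, so
$x^p\equiv\psi_H(\res_Hx)$.  The map $\psi_H$ is invariant under
conjugation, so it sends traces to multiples of $p$.  Given
$y\in\Phi^HT$, take $x$ to be the image of a lift of $\phi_H^Gy$ to
$T(G)$.  Definition~\ref{def:frob}(ii) gives
\[
(\theta\phi_H^Gy)^p\equiv\psi_H\Bigl(\prod_{g\in G/H}c_gy\Bigr)=(\psi_Hy)^p.
\]
Since $C(G)/\fp$ is a domain of characteristic $p$, we get
$\theta\phi_H^G\equiv\psi_H$.  Composing with $\phi_J^H$ settles every
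$J\le H$.

Now suppose that $J\not\le H$.  Then $G=HJ$, and $J_0=J\cap H$ is
normal of index $p$ in $J$.  We claim that both maps send into $\fp$
any $w\in T(J)$ with $\res_{J_0}w=0$.  For $\psi_J$ this follows
from~\eqref{eq:ker}, since
\[
\res_HN_J^Gw=N_{J_0}^H\res_{J_0}w=0.
\]
For the other map, restrict to the group $J$ and let $\mathfrak n$ be
the kernel of $k\to k(-\times J/J_0)$.  By flatness,
$T\otimes_k\mathfrak n$ is the kernel of $T\to T(-\times J/J_0)$.  So,
modulo proper transfers, $w$ is a $T(J)$-linear combination of
elements of $\mathfrak n(J)$.  On these elements $\theta\phi_J^G$
agrees with $\psi_J$, which sends them into $\fp$.  This proves the
claim.  For $y\in T(J)$, apply it to
\[
w=y^p-N_{J_0}^J\res_{J_0}y.
\]
The two maps agree modulo $\fp$ on the second term, because
$J_0\le H$.  So they agree modulo $\fp$ on $y^p$, and hence on $y$.

We have shown that the ideal $\mathfrak a\subset Q$ generated by the
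differences $\psi_Jy-\theta\phi_J^Gy$ consists of nilpotent elements.
For a $J$-Green functor $D$, the $\Phi^JD$-modules are the $D$-modules
$N$ that vanish at proper subgroups, and for these
$M\otimes_DN=\Phi^JM\otimes_{\Phi^JD}N$.  So $\Phi^J$ preserves tensor
products and flatness, and $\Phi^JT$ is flat over
$\Phi^JT\otimes_{\Phi^Jk}\Phi^JT$.  By base change along our two maps,
$Q/\mathfrak a$ is flat over $Q$.  Each $x\in\mathfrak a$ therefore
satisfies $x=xz$ for some $z\in\mathfrak a$.  As $z$ is nilpotent,
$x=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frob}]
Regard $\Phi^GT$ as a Green functor vanishing at proper subgroups, and
put $C^+=C\times\Phi^GT$.  For $J<G$ define the norm from
$C^+(J)=T(J)$ to $C^+(G)$ by
\[
y\mapsto(N_J^Gy,\phi_J^Gy).
\]
This makes $C^+$ a Tambara $k$-algebra.  Only the second coordinate
needs checking.  There the norm along $X\to G/G$ is the product of the
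maps $\phi_J^G$ over the orbits $G/J$ of $X$, and its functoriality
follows from Definition~\ref{def:frob}(i).  The $\phi_J^G$ are ring
maps which kill proper transfers.  So multiplying out the norm of a
transfer along $Z\to X$ gives a sum indexed by the equivariant
sections of $Z\to X$, and this is the exponential formula.

Let $T'$ be the image of $T\to C^+$.  Every proper transfer in $C(G)$
comes from one in $T(G)$, so $T'(G)$ consists of the pairs $(c,a)$ for
which the class of $c$ in $Q$ is $\theta(a)$.  By
Lemma~\ref{lem:agree}, $T'$ is closed under norms.  The kernel of
$T\to T'$ is concentrated at $G$, where it consists of the sums of
proper transfers whose proper restrictions vanish.  By Frobenius
reciprocity it has square zero.  Since $T$ is formally \'etale
(Corollary~\ref{cor:hoch}), Corollary~\ref{cor:lift} gives a unique
Tambara structure on $T$ for which $T\to T'$ preserves norms.  By
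construction it induces $\phi$.  Conversely, any structure inducing
$\phi$ agrees with ours at proper subgroups, by induction, and
therefore makes $T\to C^+$ preserve norms.  It is thus the one we have
constructed.
\end{proof}

\subsection{Adjoining roots}

We end with the sphere.  Let $\Lambda$ be an \'etale $\Z$-algebra and
$k$ the Burnside functor.  Then $T=\Lambda\otimes k$ is weakly
\'etale, and is realized by a rigid naive ring $S^0_\Lambda$.  Each
$\Phi^HT$ is $\Lambda$, conjugation acts trivially, and $r$ is
reduction modulo the index.  Theorems~\ref{thm:main}
and~\ref{thm:frob} now give

\begin{cor}\label{cor:sphere}
The space of commutative structures on $S^0_\Lambda$ is the set of
families of ring endomorphisms $\phi_K^H$ of $\Lambda$ which are
invariant under conjugation of the pair $(K,H)$, satisfy $\phi_H^H=1$
and $\phi_K^H\phi_J^K=\phi_J^H$, and for which
\[
\phi_K^H(x)\equiv x^p\pmod p
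\]
whenever $K$ is normal of prime index $p$ in $H$. \qed
\end{cor}

For $\Lambda=\Z[1/n]$ there is exactly one such family, by Fermat's
little theorem.  This is the statement in~\cite{HH} that integers can
always be inverted.  For $G=\Z/2$ a family is a single endomorphism
$\phi$, and the norm is
\[
N(x)=\phi(x)+\frac{x^2-\phi(x)}2\,\rho,
\]
where $\rho$ is the class of the free orbit.  Putting $x=2$ gives the
element $2+\rho$ found in~\cite{HH}.

Example~\ref{eg:intro} is now easy.  The ring $\Z[1/3,\zeta_3]$
reduces to $\mathbb F_4$ modulo $2$, so $\phi$ must be complex
conjugation.  For $\Z[1/2,\sqrt{-1}]$ the congruence is vacuous, and
both automorphisms are allowed.  The ring $\Z[1/23][x]/(x^3-x-1)$ has
no endomorphism but the identity, and reduces to $\mathbb F_8$ modulo
$2$, so there is no $\phi$.

The general pattern is the one found for $\lambda$-rings by Borger and
de Smit~\cite{BdS}, whose use of the Chebotarev theorem we follow.

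\begin{cor}
Let $F$ be a number field of discriminant $d$, and let
$\Lambda=\mathcal O_F[1/d]$.  Then $S^0_\Lambda$ admits a commutative
structure for every finite group $G$ if and only if $F$ is an abelian
extension of $\mathbb Q$.
\end{cor}

\begin{proof}
Suppose that $F$ is abelian.  Let $\sigma_p$ be the Frobenius
automorphism if $p\nmid d$ and the identity if $p\mid d$.  Extend this
to a multiplicative function $m\mapsto\sigma_m$ on the positive
integers, and take $\phi_K^H=\sigma_{[H:K]}$.

Conversely, the groups $\Z/p$ provide a lift $\phi_p$ of Frobenius for
every $p\nmid d$.  Let $F'$ be the Galois closure of $F$ and let
$\gamma\in\mathrm{Gal}(F'/\mathbb Q)$.  By Chebotarev's theorem,
$\gamma$ is the Frobenius element of a prime $\mathfrak P$ over some
$p\nmid d$.  For each embedding
$\iota:\Lambda\to\mathcal O_{F'}[1/d]$, the maps $\gamma\iota$ and
$\iota\phi_p$ agree modulo $\mathfrak P$.  Since $\Lambda$ is
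unramified they are equal.  Thus $\gamma$ acts on the embeddings by
precomposition, and so commutes with the action of the whole Galois
group.  That action is faithful, so the group is abelian.
\end{proof}

\end{document}
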